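\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ab}{\mathbb A_b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Optimal regularity for almost additive sequences]{Optimal regularity of the free energy and the rate function for almost additive sequences}
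\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity of the free energy and of the large deviations rate function for almost additive sequences with bounded distortion, over mixing repellers and subshifts with specification. Outside the trivial cohomological case, both functions are $C^2$ with positive second derivative, given in terms of an asymptotic variance. This is optimal: the second derivatives can violate any prescribed modulus of continuity at every point. The main step is to show that variances of partial sums of a stationary $\psi$-mixing sequence are either bounded or asymptotically linear, whatever the mixing rate. We deduce central limit theorems and second order asymptotics for the pressure of irregular sets.
\end{abstract}

\maketitle

\section{Introduction}

Multifractal analysis measures the size of the sets of points whose time averages behave in a prescribed way. For hyperbolic dynamics the answer is the Legendre transform of a pressure function, which also governs large deviations. When the potentials are H\"older continuous, the spectral gap of the transfer operator shows that the pressure is analytic and that its second derivative is a variance \cite{Ru}.

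Lyapunov exponents of non-conformal maps and local entropies lead to sequences that are not Birkhoff sums. A sequence $\Phi=\{\varphi_n\}$ of continuous functions is \emph{almost additive} for a map $f$ if
\[
\sup_{n,m\ge1}\|\varphi_{n+m}-\varphi_n-\varphi_m\circ f^n\|_\infty<\infty .
\]
Under a bounded distortion condition, Barreira \cite{Ba} and Mummert \cite{Mu} obtained a unique equilibrium state, and Barreira and Doutor \cite{BD} proved that the pressure is $C^1$ along lines; see also \cite{He} for quasi-Bernoulli measures. Bomfim and Varandas \cite[Theorem A]{BV} studied the corresponding rate function. They proved that it is convex, and strictly convex near the mean, and used it to estimate the pressure of irregular sets.

Later work clarified the relation with the additive theory. Cuneo \cite{Cu} showed that an almost additive sequence agrees up to $o(n)$ with the Birkhoff sums of a continuous potential. Holanda and Santana \cite{HS} showed that this potential cannot in general be taken H\"older, so analyticity is not inherited. In the equivalent language of quasimorphisms, Carrasco and Rodriguez Hertz \cite{CR} proved a central limit theorem when the reference measure is Markov. Cantrell, Carrasco, Corso and Rodriguez Hertz \cite{CCCR} proved that pressure curves are $C^1$, and are either affine or strictly convex on the whole line. To our knowledge, it was not known whether the pressure has a second derivative, nor whether the variance grows linearly under a general equilibrium state.

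Here we settle the question of regularity under the hypotheses of \cite[Theorem A]{BV}. The free energy and the rate function are $C^2$ with positive second derivative throughout their domains, and no modulus of continuity holds for these derivatives in general. Both statements are of interest already for single potentials with summable variations.

The difficulty is that the equilibrium states are $\psi$-mixing with no known rate, whereas the classical results on linear growth of variances \cite{Ib75,Br81} require correlation coefficients that are summable over dyadic gaps. We prove that this summability is automatic for correlations between \emph{finite windows of size comparable to the gap}. Indeed, correlations at different scales can be nested inside one another so that they add up, and their total is limited by a single mixing coefficient. Inserting events in the gap between a past and a future is the idea behind Bradley's dichotomy for $\psi$-mixing \cite{Br83}, which was applied to equilibrium states by Walters \cite{Wa}. We make it quantitative and iterate it over all scales, in the manner of a Riesz product. Our counterexamples use long range perturbations; for related failures of analyticity in statistical mechanics see \cite{DM}.

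Section~\ref{sec:statements} contains the statements. Section~\ref{sec:mixing} treats $\psi$-mixing sequences. The results on the free energy and its Legendre transform are proved in Section~\ref{sec:free}, and those on irregular sets in Section~\ref{sec:frac}. Section~\ref{sec:examples} gives applications.

\section{Statement of the main results}\label{sec:statements}

\subsubsection*{Topological pressure and equilibrium states}

Throughout, $f:\Lambda\to\Lambda$ is one of the following:
\begin{itemize}
\item the restriction of a $C^1$ map to an isolated, topologically mixing repeller;
\item a one-sided subshift on a finite alphabet with \emph{specification}: for some $\tau\ge1$, any two admissible words can be joined by a word of length $\tau$.
\end{itemize}
The second class contains the mixing subshifts of finite type. We do not treat general expansive maps with specification.

Let $B(x,n,\delta)$ denote the dynamical balls and fix a small $\delta_0>0$. We write $\Ab$ for the space of almost additive sequences with \emph{bounded distortion}, that is, those for which the norm
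\[
\|\varphi_1\|_\infty+\sup_{n,m}\|\varphi_{n+m}-\varphi_n-\varphi_m\circ f^n\|_\infty
+\sup_{n,x}\ \sup_{y,z\in B(x,n,\delta_0)}|\varphi_n(y)-\varphi_n(z)|
\]
is finite. For an invariant probability $\eta$ put $\cF_*(\Phi,\eta)=\lim\frac1n\int\varphi_n\,d\eta$. The variational principle \cite{FH} reads
\[
\Ptop(f,\Phi)=\sup_\eta\{h_\eta(f)+\cF_*(\Phi,\eta)\}.
\]
For $\Phi\in\Ab$ the supremum is attained by a unique measure $\mu_\Phi$; see \cite{Ba,Mu} and, for subshifts, \cite[Theorem 5.5]{Fe}. A sequence $\Psi=\{\psi_n\}$ is \emph{cohomologous to a constant} if $\psi_n/n$ converges uniformly to a constant. This is equivalent to the definition in \cite{BV}.

\subsubsection*{Regularity of the free energy and of its Legendre transform}

For $\Phi,\Psi\in\Ab$ the \emph{free energy} and the \emph{rate function} are
\[
\cE(t)=\Ptop(f,\Phi+t\Psi)-\Ptop(f,\Phi),\qquad I(s)=\sup_{t\in\R}\{ts-\cE(t)\}.
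\]
Let $J$ be the interior of the interval $\{\cF_*(\Psi,\eta):\eta\text{ invariant}\}$. On $J$, the function $I$ is the function $I_{f,\Phi,\Psi}$ of \cite{BV}.

\begin{maintheorem}\label{thm:A}
Let $\Phi,\Psi\in\Ab$.
\begin{itemize}
\item[i.] The limit $\sigma^2(\Psi,\mu_\Phi)=\lim\frac1n\Var_{\mu_\Phi}(\psi_n)$ exists and is finite. It vanishes if and only if $\Psi$ is cohomologous to a constant.
\item[ii.] The map $\Ptop(f,\cdot):\Ab\to\R$ is twice continuously Fr\'echet differentiable, and $\cE''(t)=\sigma^2(\Psi,\mu_{\Phi+t\Psi})$ for all $t\in\R$.
\item[iii.] If $\Psi$ is not cohomologous to a constant, then $\cE':\R\to J$ is a $C^1$ diffeomorphism, $I$ is $C^2$ on $J$, and
\[
I''(\cE'(t))=\frac1{\sigma^2(\Psi,\mu_{\Phi+t\Psi})}>0\qquad\text{for all }t\in\R .
\]
\end{itemize}
\end{maintheorem}

The next result shows that this regularity cannot be improved. On a subshift, let $\operatorname{var}_kg$ be the largest oscillation of $g$ on a cylinder of length $k$. Let $\cS$ be the Banach space of potentials with $\|g\|_\cS=\|g\|_\infty+\sum_{k\ge1}\operatorname{var}_kg<\infty$. The Birkhoff sums $\{S_ng\}$ of any $g\in\cS$ belong to $\Ab$.

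Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing with $\omega(0+)=0$. We call a function $F$ \emph{$\omega$-rough at $t$} if $\limsup_{h\to0}|F(t+h)-F(t)|/\omega(|h|)=\infty$.

\begin{maintheorem}\label{thm:B}
Let $f$ be a mixing subshift of finite type with positive entropy, and let $\omega$ be as above.
\begin{itemize}
\item[i.] Fix $\Psi\in\Ab$ not cohomologous to a constant. For a residual set of $g\in\cS$ and $\Phi=\{S_ng\}$, the function $\cE''$ is $\omega$-rough at every point of $\R$, and $I''$ is $\omega$-rough at every point of $J$.
\item[ii.] Fix $\Phi\in\Ab$, for instance $\Phi=0$. For a residual set of $g\in\cS$ and $\Psi=\{S_ng\}$, the function $\cE''$ is $\omega$-rough at every $t\ne0$, and $I''$ is $\omega$-rough at every $s\in J\setminus\{\cE'(0)\}$.
\end{itemize}
\end{maintheorem}

Taking $\omega(h)=1/\log(2+1/h)$, we get free energies that are not $C^{2+\beta}$ on any interval, for any $\beta>0$. Full shifts are conjugate to repellers, so the same happens for repellers. Requiring each $\varphi_n$ and $\psi_n$ to be H\"older does not help, because on a subshift every element of $\Ab$ is at bounded distance from a sequence of locally constant functions.

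\subsubsection*{Limit theorems and the irregular set}

In the next two corollaries $\Phi,\Psi\in\Ab$, the sequence $\Psi$ is not cohomologous to a constant, $\alpha=\cF_*(\Psi,\mu_\Phi)$ and $\sigma^2=\sigma^2(\Psi,\mu_\Phi)>0$.

\begin{maincorollary}\label{cor:A}
Under $\mu_\Phi$, the variables $(\psi_n-n\alpha)/\sqrt n$ converge in distribution to $N(0,\sigma^2)$. If $a_n/\sqrt n\to\infty$ and $a_n/n\to0$, then for every $c>0$
\[
\lim_{n\to\infty}\frac n{a_n^2}\log\mu_\Phi\big(|\psi_n-n\alpha|\ge ca_n\big)=-\frac{c^2}{2\sigma^2}.
\]
\end{maincorollary}

Put $X(s)=\{x:\psi_n(x)/n\to s\}$ and
\[
\overline X_c=\Big\{x:\limsup_n\Big|\frac{\psi_n(x)}n-\alpha\Big|\ge c\Big\},\qquad
\underline X_c=\Big\{x:\liminf_n\Big|\frac{\psi_n(x)}n-\alpha\Big|\ge c\Big\}.
\]
We write $P_Z(f,\Phi)$ for the Carath\'eodory pressure of a set $Z$, as in \cite{BV}.

\begin{maincorollary}\label{cor:B}
The spectrum $s\mapsto P_{X(s)}(f,\Phi)=\Ptop(f,\Phi)-I(s)$ is $C^2$ on $J$, with negative second derivative. If $c>0$ and $\alpha\pm c\in J$, then
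\[
P_{\underline X_c}(f,\Phi)=P_{\overline X_c}(f,\Phi)=\Ptop(f,\Phi)-\min\{I(\alpha-c),I(\alpha+c)\}.
\]
As $c\to0$, this equals $\Ptop(f,\Phi)-c^2/(2\sigma^2)+o(c^2)$.
\end{maincorollary}

Formulas of this type for the pressure are known \cite{BD,FH,BV2,BV}. What is new is the regularity and the expansion.

\subsubsection*{Stationary $\psi$-mixing sequences}

Let $(x_i)_{i\in\Z}$ be a strictly stationary sequence with law $\mu$, and let $T$ be the shift. For $A\subset\Z$, let $\cB_A$ be the $\sigma$-algebra generated by $\{x_i:i\in A\}$. Put
\[
\kappa(n)=\sup\Big\{\Big|\frac{\mu(E\cap F)}{\mu(E)\mu(F)}-1\Big|:E\in\cB_{(-\infty,0]},\ F\in\cB_{[n,\infty)},\ \mu(E)\mu(F)>0\Big\}.
\]
The sequence is \emph{$\psi$-mixing} if $\kappa(n)\to0$.

\begin{maintheorem}\label{thm:C}
Let $(x_i)$ be stationary and $\psi$-mixing. Let $W_n\in L^2(\cB_{[1,n]})$ have mean zero and satisfy
\[
\sup_{n,m}\|W_{n+m}-W_n-W_m\circ T^n\|_2<\infty .
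\]
Then $\lim\|W_n\|_2^2/n$ exists and is finite. It is zero if and only if $\sup_n\|W_n\|_2<\infty$.
\end{maintheorem}

\begin{maincorollary}\label{cor:C}
Let $(x_i)$ be real valued, stationary and $\psi$-mixing, with mean zero and finite variance. If $\Var(x_1+\dots+x_n)$ is unbounded, then it is asymptotic to $\sigma^2n$ for some $\sigma>0$, and $(x_1+\dots+x_n)/\sqrt n$ converges in distribution to $N(0,\sigma^2)$.
\end{maincorollary}

This is the $\psi$-mixing case of the central limit theorem conjectured by Ibragimov for $\phi$-mixing sequences. Peligrad \cite{Pe} had obtained that theorem under the additional assumption of linear growth of the variance. We make no claim about the $\phi$-mixing case.

\section{Variance of $\psi$-mixing sequences}\label{sec:mixing}

Suppose that $X$ is $\cB_{(-\infty,p]}$-measurable and $Y$ is $\cB_{[p+n,\infty)}$-measurable, both integrable. Approximation by simple functions gives
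\begin{equation}\label{eq:mix}
|\E[XY]-\E X\,\E Y|\le\kappa(n)\,\E|X|\,\E|Y|.
\end{equation}
In particular $|\Cov(X,Y)|\le\kappa(n)\|X\|_2\|Y\|_2$ and $\|XY\|_2^2\le(1+\kappa(n))\|X\|_2^2\|Y\|_2^2$.

\subsection{Correlations between finite windows}

For $N>n$, call a pair $(A,B)$ of nonempty sets an \emph{$(n,N)$-pair} if $A\cup B$ lies in an interval of $N$ integers and $\min B-\max A\ge n$. Let $r(n,N)$ be the supremum of $|\Cov(X,Y)|$ over all such pairs and all $X\in L^2(\cB_A)$, $Y\in L^2(\cB_B)$ of norm at most one. Then $r(n,N)\le\kappa(n)$. The following estimate is the core of the paper.

\begin{proposition}\label{prop:sum}
There are absolute constants $\kappa_0,C_0>0$ such that, if $\kappa(m)\le\kappa_0$, then
\[
\sum_{j\ge2}r(2^jm,2^{j+s}m)\le C_0\,s\,\kappa(m)\qquad\text{for every integer }s\ge1 .
\]
\end{proposition}

Fix $K=2^q$ so large that $\theta:=(6/K)^{1/2}\le10^{-5}$, and put $\kappa_0=1/K$. In this subsection $\kappa=\kappa(m)\le\kappa_0$.

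A \emph{state} is a triple $(U,V,G)$ in which $G=[a,b]$ is a finite interval of integers and $U,V\ge0$ have mean one. We require $U$ to be $\cB_{(-\infty,a-m]}$-measurable and $V$ to be $\cB_{[b+m,\infty)}$-measurable. The \emph{value} of the state is $R=\E[UV]$. By \eqref{eq:mix},
\begin{equation}\label{eq:value}
|R-1|\le\kappa .
\end{equation}
Let $\nu_1,\nu_2,\nu_3$ be the probabilities with densities $U$, $V$ and $UV/R$. Again by \eqref{eq:mix}, their restrictions to $\cB_G$ have densities $1+g_i$ with $|g_i|\le4\kappa$. The \emph{bias} of the state is $\beta=\max_i\|g_i\|_2\le4\kappa$.

\begin{lemma}\label{lem:step}
Let $n\ge4m$ be a multiple of $4$ and let $(A,B)$ be an $(n,N)$-pair. Let $X\in L^2(\cB_A)$ and $Y\in L^2(\cB_B)$ be nonnegative, with mean one and norm at most $2$. Given a state with $|G|\ge2KN$, value $R$ and bias $\beta$, there is a state with $|G'|\ge n/2$ whose value $R'$ and bias $\beta'$ satisfy
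\[
\big|\log(R'/R)-\log\E[XY]\big|\le18\theta\beta,\qquad \beta'\le16\,r(n/4,N)+10\theta\beta .
\]
\end{lemma}

\begin{proof}
We first find a window on which the bias is much smaller. Choose intervals $D_1,\dots,D_K\subset G$, each of $N$ integers, at mutual distances at least $N$. Fix $i$, and put $Z_k=\E[g_i\mid\cB_{D_k}]$ and $\Gamma=\sum_k\|Z_k\|_2^2$. The $Z_k$ have mean zero, so $\|\sum_kZ_k\|_2^2\le(1+K\kappa)\Gamma\le2\Gamma$. Therefore
\[
\Gamma=\E\Big[g_i\sum_kZ_k\Big]\le\beta\sqrt{2\Gamma},
\]
that is, $\Gamma\le2\beta^2$. Summing over $i=1,2,3$, we find one window $D=D_k$ with $\|\E[g_i\mid\cB_D]\|_2\le\theta\beta$ for all three $i$. Thus
\begin{equation}\label{eq:window}
|\nu_i(H)-\E H|\le\theta\beta\|H\|_2\qquad\text{for }H\in L^2(\cB_D),\ i=1,2,3 .
\end{equation}

By stationarity we may translate $A,B,X,Y$ so that $A\cup B\subset D$. With $p=\max A$, define
\[
U'=\frac{UX}{\nu_1(X)},\qquad V'=\frac{VY}{\nu_2(Y)},\qquad G'=[p+n/4,\,p+3n/4].
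\]
Since $\|XY\|_2\le5$, \eqref{eq:window} gives
\[
|\nu_1(X)-1|\le2\theta\beta,\qquad|\nu_2(Y)-1|\le2\theta\beta,\qquad|\nu_3(XY)-\E[XY]|\le5\theta\beta .
\]
In particular $\nu_1(X)$, $\nu_2(Y)$, $\nu_3(XY)$ and $\E[XY]$ all exceed $1/2$. As $n/4\ge m$, the triple $(U',V',G')$ is a state. The first assertion follows from
\[
\frac{R'}R=\frac{\nu_3(XY)}{\nu_1(X)\,\nu_2(Y)} .
\]

For the second, let $Z\in L^2(\cB_{G'})$ have mean zero and norm at most one, and write $r'=r(n/4,N)$. By \eqref{eq:mix}, $\|XZ\|_2,\|ZY\|_2\le3$ and $\|XZY\|_2\le5$. Moreover $|\E[XZ]|,|\E[ZY]|\le2r'$, and
\[
|\E[XZY]|=|\Cov(X,ZY)+\Cov(Z,Y)|\le8r' .
\]
The new measures satisfy
\[
\nu_1'(Z)=\frac{\nu_1(XZ)}{\nu_1(X)},\qquad\nu_2'(Z)=\frac{\nu_2(ZY)}{\nu_2(Y)},\qquad\nu_3'(Z)=\frac{\nu_3(XZY)}{\nu_3(XY)} .
\]
By \eqref{eq:window}, each of these has modulus at most $2(8r'+5\theta\beta)$. Taking the supremum over $Z$ gives the bound on $\beta'$.
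\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Fix $L\ge2$. Put $n_j=2^jm$ and $a_s=\sum_{j=2}^Lr(n_j,2^sn_j)$. For a given $s$, write $r_j=r(n_j,2^sn_j)$ and $r_j'=r(n_j/4,2^sn_j)$.

For each $j$, choose functions on an $(n_j,2^sn_j)$-pair, of norm at most one, whose covariance has modulus at least $r_j/2$. Splitting them into positive and negative parts, we obtain $\tilde X,\tilde Y\ge0$ of norm at most one with $|\Cov(\tilde X,\tilde Y)|\ge r_j/8$. The functions $X_j=1+\tilde X-\E\tilde X$ and $Y_j=1+\tilde Y-\E\tilde Y$ are allowed in Lemma~\ref{lem:step}, and
\[
\E[X_jY_j]=1+c_j,\qquad r_j/8\le|c_j|\le\kappa .
\]

Let $d=s+q+2$, so that $2K\cdot2^sn_{j-d}=n_j/2$. Let $\mathcal R$ be the set of $j\in[2,L]$ in a given residue class modulo $d$, and fix a sign. Start with $U=V=1$ and a sufficiently long interval $G$; this state has value $1$ and bias $0$. Apply Lemma~\ref{lem:step} successively for $j\in\mathcal R$, in decreasing order. Use $(X_j,Y_j)$ if $c_j$ has the chosen sign, and use $X=Y=1$ otherwise. The choice of $d$ makes each step possible.

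Since $10\theta\le1/2$, the biases of all the states so obtained add up to at most $32\sum_{\mathcal R}r'_j$. The logarithms of the ratios $R'/R$ telescope, and the last state satisfies \eqref{eq:value}. Summing over those $j\in\mathcal R$ for which $c_j$ has the chosen sign, we get
\[
\frac12\sum|c_j|\le\Big|\sum\log(1+c_j)\Big|\le2\kappa+576\,\theta\sum_{\mathcal R}r_j' .
\]
Adding the estimates for the two signs gives
\[
\sum_{\mathcal R}r_j\le64\kappa+18432\,\theta\sum_{\mathcal R}r_j'\le64\kappa+\frac12\sum_{\mathcal R}r_j' .
\]

Now $r_j'=r(n_{j-2},2^{s+2}n_{j-2})$, and $r_2',r_3'\le\kappa$. Summing over the $d$ residue classes, we obtain
\[
a_s\le\big(64(s+q+2)+1\big)\kappa+\tfrac12a_{s+2}.
\]
As $a_s\le L\kappa$ for every $s$, iteration yields
\[
a_s\le\kappa\sum_{i\ge0}2^{-i}\big(64(s+2i+q+2)+1\big)\le C_0s\kappa .
\]
The bound does not depend on $L$, and the proposition follows.
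\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

After scaling we may assume that
\begin{equation}\label{eq:norm}
\|W_1\|_2\le1,\qquad\|W_{n+m}-W_n-W_m\circ T^n\|_2\le1 .
\end{equation}
Write $s_n=\|W_n\|_2$, so that $s_n\le2n$, and $W(a,b]=W_{b-a}\circ T^a$. Put $u_j=s_{2^j}$ and $v_j=2^{-j/2}u_j$. We shall need the following uniform version of the first assertion of the theorem.

\begin{proposition}\label{prop:var}
There is an absolute constant $\kappa_1>0$ with the following property. Assume that $(x_i)$ is $\psi$-mixing, that \eqref{eq:norm} holds, and that $\kappa(2^{b-2})\le\kappa_1$ for some $b\ge2$. Then $\sigma=\lim s_n/\sqrt n$ exists. Moreover, for a constant $M$ depending only on $b$,
\[
s_n\le M\sqrt n\quad(n\ge1),\qquad|\sigma-v_{4a}|\le M\big(\kappa(2^{a-2})+2^{-a}\big)\quad(a\ge b).
\]
\end{proposition}

\begin{proof}
We shall take $\kappa_1\le\kappa_0$. Let $j\ge a\ge b$ and put $r_{ij}=r(2^i,2^{j+1})$. Up to an error of norm at most $j$,
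\[
W(0,2^j]=W(0,2^a]+\sum_{i=a}^{j-1}W(2^i,2^{i+1}].
\]
Hence the covariance $c$ of $W(-2^j,0]$ and $W(0,2^j]$ satisfies
\[
|c|\le u_j\Big(\sum_{i=a}^{j-1}r_{ij}u_i+2^{a+1}+j\Big).
\]
The sum of these two variables has norm $(2u_j^2+2c)^{1/2}$. If $u_j>0$, this differs from $\sqrt2u_j$ by at most $\sqrt2|c|/u_j$, and if $u_j=0$ it is zero. By \eqref{eq:norm} we conclude that
\begin{equation}\label{eq:doubling}
|u_{j+1}-\sqrt2u_j|\le\sqrt2\Big(\sum_{i=a}^{j-1}r_{ij}u_i+2^{a+1}+j+1\Big).
\end{equation}
Proposition~\ref{prop:sum} with $m=2^{a-2}$ gives
\begin{equation}\label{eq:diag}
\sum_{i\ge a}r_{i,i+l}\le C_0(l+1)\kappa(2^{a-2})\qquad(l\ge1).
\end{equation}
Divide \eqref{eq:doubling} by $2^{(j+1)/2}$ and sum over $j$. With $C_1=C_0\sum_{l\ge1}(l+1)2^{-l/2}$, we get for $a\le k<k'$
\begin{equation}\label{eq:cauchy}
\sum_{j=k}^{k'-1}|v_{j+1}-v_j|\le C_1\kappa(2^{a-2})\max_{a\le i\le k'}v_i+\sum_{j\ge k}2^{-j/2}(2^{a+1}+j+1).
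\end{equation}

Let $\kappa_1=\min\{\kappa_0,1/(2C_1)\}$. Taking $a=k=b$ in \eqref{eq:cauchy} shows that $(v_j)$ is bounded by a constant depending only on $b$, and that it converges to some $\sigma$. Taking $k=4a$ gives the estimate for $|\sigma-v_{4a}|$. The binary expansion of $n$ gives $s_n\le\sum_{2^j\le n}(u_j+1)\le M\sqrt n$.

It remains to pass from powers of two to all $n$. Consider the variables attached to two disjoint blocks of length $2^j$. Deleting the first $g$ sites of the later block changes its variable by at most $2g+1$ in norm. Their covariance is therefore at most $\kappa(g)u_j^2+O_g(u_j)$ in modulus. As $g$ is arbitrary, it is $o(2^j)$. Consequently $s_{k2^j}^2/(k2^j)\to\sigma^2$ for every fixed $k$.

Given $k_0$, write a large $n$ as $k2^j+n'$ with $k_0\le k<2k_0$ and $0\le n'<2^j$. Then $|s_n-s_{k2^j}|\le M\sqrt{n/k_0}+1$, so
\[
\limsup_n|s_n/\sqrt n-\sigma|\le(M+\sigma)/\sqrt{k_0}.
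\]
Letting $k_0\to\infty$ finishes the proof.
\end{proof}

To complete the proof of Theorem~\ref{thm:C}, suppose that $(s_n)$ is unbounded. We must show that $\sigma>0$.

Fix $g$ with $\kappa(g)\le1/50$. Decomposing $W(0,2n+g]$ in two ways, we see that $W(0,2n]$ is within $4g+3$ of $W(0,n]+W(n+g,2n+g]$. Hence $s_{2n}\ge1.4s_n-(4g+3)$, and
\begin{equation}\label{eq:growth}
s_{2n}\ge1.3\,s_n\qquad\text{whenever }s_n\ge10(4g+3).
\end{equation}
If $(u_j)$ were bounded, binary expansions would give $s_n=O(\log n)$, which contradicts \eqref{eq:growth}. So there is $a\ge b$ such that $u_{j+1}\ge1.3u_j>0$ for all $j\ge a$. Dividing \eqref{eq:doubling} by $\sqrt2u_j$, we obtain
\[
\Big|\frac{v_{j+1}}{v_j}-1\Big|\le\sum_{i=a}^{j-1}1.3^{-(j-i)}r_{ij}+O(j\,1.3^{-j}).
\]
By \eqref{eq:diag}, the right side is summable in $j$. The product of the positive numbers $v_{j+1}/v_j$ thus converges to a positive limit, and $\sigma>0$. \qed

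\subsection{Proof of Corollary~\ref{cor:C}}

The assertion on the variance is Theorem~\ref{thm:C}. Let $y_i$ be $x_i1_{\{|x_i|\le k\}}$ minus its mean. By Proposition~\ref{prop:var},
\[
\Big\|\sum_{i\le n}(x_i-y_i)\Big\|_2\le M\sqrt n\,\|x_1-y_1\|_2,
\]
with $M$ independent of $k$. So the asymptotic variance of $(y_i)$ tends to $\sigma^2>0$ as $k\to\infty$. Bounded stationary $\phi$-mixing sequences whose partial sums have variance tending to infinity satisfy the central limit theorem \cite{Ib62}, and $\psi$-mixing implies $\phi$-mixing. We apply this to $(y_i)$ and let $k\to\infty$. \qed

\section{Free energy and Legendre transform}\label{sec:free}

\subsection{Reduction to words}

Let $\Sigma$ be a subshift with specification. Let $\cQ$ be the space of real functions $\varphi$ on its nonempty admissible words for which
\[
\|\varphi\|=\max_{|w|=1}|\varphi(w)|+\sup_{uv\text{ admissible}}|\varphi(uv)-\varphi(u)-\varphi(v)|<\infty .
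\]
Note that $|\varphi(w)|\le|w|\,\|\varphi\|$. Put $Z_n=\sum_{|w|=n}e^{\varphi(w)}$ and $P(\varphi)=\lim\frac1n\log Z_n$.

If $f$ is a subshift, take $\Sigma=\Lambda$ and $\pi=\mathrm{id}$. If $f$ is a repeller, a Markov partition of small diameter gives a finite-to-one semiconjugacy $\pi:\Sigma\to\Lambda$ from a mixing subshift of finite type. In both cases every invariant measure lifts and $\pi$ preserves entropy.

Choose a point $x_w$ in each cylinder $[w]$ and set $\varphi(w)=\varphi_{|w|}(\pi x_w)$. This defines a bounded linear map $\Ab\to\cQ$, and $\varphi_n\circ\pi$ is within a constant of $\varphi(w)$ on each cylinder $[w]$ of length $n$. Hence $\Ptop(f,\Phi)=P(\varphi)$ and $\mu_\Phi=\pi_*\mu_\varphi$, where $\mu_\varphi$ is the equilibrium state of $\varphi$.

Bounded changes of $\psi_n$ do not affect any of our limits, so it suffices to work in $\cQ$. We regard $\mu_\varphi$ as the law of a two-sided stationary sequence, with mixing coefficients $\kappa_\varphi(n)$, and write $\psi_n=\psi(x_1\dots x_n)$.

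\subsection{Uniform mixing}

The first lemma is standard. We recall the argument because we need uniform constants.

\begin{lemma}\label{lem:gibbs}
For each $\rho>0$ there is $C\ge1$ such that, if $\|\varphi\|\le\rho$, then
\begin{equation}\label{eq:gibbs}
C^{-1}\le\frac{\mu_\varphi[w]}{e^{\varphi(w)-|w|P(\varphi)}}\le C\qquad\text{for all admissible }w .
\end{equation}
Moreover, every $\mu_\varphi$ is $\psi$-mixing.
\end{lemma}

\begin{proof}
Here $\asymp$ allows constants depending only on $\rho$ and $\Sigma$. Cutting words, and joining them by specification, gives $Z_{n+m}\asymp Z_nZ_m$. Hence $Z_n\asymp e^{nP(\varphi)}$.

Consider the distribution $e^\varphi/Z_N$ on words of length $N$. The same two operations show that the probability of seeing $w$ at a given place, more than $\tau$ away from both ends, is $\asymp e^{\varphi(w)-|w|P(\varphi)}$. Averaging over the places and passing to a limit gives an invariant measure $\mu$ that satisfies \eqref{eq:gibbs}. Such a measure is an equilibrium state, so $\mu=\mu_\varphi$.

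Summing \eqref{eq:gibbs} over connecting words gives
\[
\mu(E\cap F)\asymp\mu(E)\mu(F)\qquad\text{for }E\in\cB_{(-\infty,0]},\ F\in\cB_{[n,\infty)},\ n\ge2\tau+2 .
\]
The lower bound makes $\mu\times\mu$ ergodic. By the upper bound, every limit of the invariant measures $E\times F\mapsto\mu(E\cap T^{-n}F)$ is absolutely continuous with respect to $\mu\times\mu$, and hence equals it. Thus $\mu$ is mixing.

Finally we use Bradley's theorem \cite{Br83}: a stationary mixing sequence is $\psi$-mixing if the ratios $\mu(E\cap F)/(\mu(E)\mu(F))$ are bounded away from $0$ and $\infty$ for some gap $n$.
\end{proof}

\begin{lemma}\label{lem:usc}
As $\varphi\to\varphi_0$ in $\cQ$, we have $\mu_\varphi\to\mu_{\varphi_0}$ in the weak$^*$ topology. If $\kappa_{\varphi_0}(n)<1$, then
\[
\limsup_{\varphi\to\varphi_0}\kappa_\varphi(n)\le\bar\kappa(n):=(1-\kappa_{\varphi_0}(n))^{-4}-1 .
\]
\end{lemma}

\begin{proof}
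Let $\xi=\varphi-\varphi_0$, so that $|P(\varphi)-P(\varphi_0)|\le\|\xi\|$. Every limit point of $\mu_\varphi$ is invariant and satisfies \eqref{eq:gibbs} for $\varphi_0$. It is therefore absolutely continuous with respect to the ergodic measure $\mu_{\varphi_0}$, and equal to it.

Now fix $\varphi$. Let $\nu_N$ be the probability whose density with respect to $\mu_{\varphi_0}$ is proportional to $e^{\xi(x_{-N}\dots x_N)}$. By \eqref{eq:gibbs}, $\nu_N\le C'\mu_\varphi$ on $\cB_{[-N,N]}$, with $C'$ independent of $N$. So a weak$^*$ limit point $\nu$ of $(\nu_N)$ satisfies $\nu\le C'\mu_\varphi$.

Let $u=x_{-N}\dots x_p$ and $v=x_{p+n}\dots x_N$. Then
\[
|\xi(x_{-N}\dots x_N)-\xi(u)-\xi(v)|\le(n+1)\|\xi\|.
\]
Put $\eta=(n+1)\|\xi\|-\log(1-\kappa_{\varphi_0}(n))$. The joint law of $(u,v)$ under $\nu_N$ is within a factor $e^{\pm\eta}$ of a constant multiple of
\[
e^{\xi(u)}\mu_{\varphi_0}[u]\cdot e^{\xi(v)}\mu_{\varphi_0}[v].
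\]
It is therefore within a factor $e^{\pm4\eta}$ of the product of its marginals. In the limit,
\[
e^{-4\eta}\nu(E)\nu(F)\le\nu(E\cap F)\le e^{4\eta}\nu(E)\nu(F)
\]
for all cylinders $E,F$ separated by a gap of at least $n$, wherever they are placed.

Since $\mu_\varphi$ is mixing and $\nu\ll\mu_\varphi$, we have $\nu(T^{-k}H)\to\mu_\varphi(H)$ for every measurable $H$. So $\mu_\varphi$ satisfies the same inequalities, and $\kappa_\varphi(n)\le e^{4\eta}-1$.
\end{proof}

\subsection{The asymptotic variance}

For $\psi\in\cQ$, put $\alpha_\varphi(\psi)=\lim\frac1n\int\psi_n\,d\mu_\varphi$. The numbers $\int\psi_n\,d\mu_\varphi$ form an almost additive sequence, so
\begin{equation}\label{eq:mean}
\Big|\int\psi_n\,d\mu_\varphi-n\alpha_\varphi(\psi)\Big|\le\|\psi\| .
\end{equation}

\begin{lemma}\label{lem:sigma}
The limit $\sigma^2_\varphi(\psi)=\lim\frac1n\Var_{\mu_\varphi}(\psi_n)$ exists, and the following hold.
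\begin{itemize}
\item[(a)] Locally uniformly in $\varphi$, we have $\Var_{\mu_\varphi}(\psi_n)\le M^2n\|\psi\|^2$.
\item[(b)] As $\varphi\to\varphi_0$, we have $\sup_{\|\psi\|\le1}|\sigma_\varphi(\psi)-\sigma_{\varphi_0}(\psi)|\to0$.
\item[(c)] If $\sigma_\varphi(\psi)=0$, then $\psi(w)-|w|\alpha_\varphi(\psi)$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
If $\|\psi\|\le1$, the variables $W_n=\psi_n-\int\psi_n\,d\mu_\varphi$ satisfy \eqref{eq:norm}. Given $\varphi_0$, choose $b$ with $\bar\kappa(2^{b-2})<\kappa_1$. By Lemma~\ref{lem:usc}, Proposition~\ref{prop:var} applies with this $b$ to all $\varphi$ near $\varphi_0$. This gives the existence of the limit and (a).

For fixed $a\ge b$, the number $v_{4a}$ depends on finitely many cylinder measures, so it is continuous in $\varphi$, uniformly over $\|\psi\|\le1$. The upper limit of the supremum in (b) is thus at most $2M(\bar\kappa(2^{a-2})+2^{-a})$. This tends to zero as $a\to\infty$.

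For (c), write $\mu=\mu_\varphi$. Subtracting a multiple of the length, we may assume that $\alpha_\varphi(\psi)=0$. By Theorem~\ref{thm:C} and \eqref{eq:mean}, there is $c>0$ with $\|\psi_n\|_2\le c$ for all $n$. The event $H_N=\{|\psi_N|\le2c\}$ then has measure at least $3/4$.

Fix a word $w$. By the mean ergodic theorem, for large $N$ there is $1\le p<N-|w|$ such that the event $E=\{x_{p+1}\dots x_{p+|w|}=w\}$ satisfies $\mu(H_N\mid E)\ge1/2$. On $E$ write $x_1\dots x_N=uwv$. By \eqref{eq:gibbs}, the conditional laws of $u$ and of $v$ given $E$ are at most $C'$ times their unconditional laws, where $C'$ does not depend on $w$, $p$ or $N$.

By Chebyshev's inequality, each of $|\psi(u)|$ and $|\psi(v)|$ exceeds $3c\sqrt{C'}$ with conditional probability at most $1/9$. So some point of $E\cap H_N$ avoids both of these events. At that point we read off
\[
|\psi(w)|\le2c+6c\sqrt{C'}+2\|\psi\| .\qedhere
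\]
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $\alpha=\alpha_\varphi(\psi)$, $\sigma=\sigma_\varphi(\psi)$ and $\cE(t)=P(\varphi+t\psi)-P(\varphi)$. Then
\[
\cE(t)=\alpha t+\tfrac12\sigma^2t^2+o(t^2)\qquad\text{as }t\to0 .
\]
Moreover, for every $\lambda\in\R$,
\[
L_n(\lambda):=\log\int e^{\lambda(\psi_n-n\alpha)/\sqrt n}\,d\mu_\varphi\longrightarrow\tfrac12\sigma^2\lambda^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\alpha=0$. Expectations are taken with respect to $\mu_\varphi$. By \eqref{eq:gibbs},
\begin{equation}\label{eq:mgf}
\log\E e^{t\psi_n}=n\cE(t)+O(1)\qquad\text{uniformly for }|t|\le1 .
\end{equation}
The second derivative of the left side is the variance of $\psi_n$ under the probability proportional to $e^{t\psi_n}\mu_\varphi$. By \eqref{eq:gibbs}, this probability is at most a constant times $\mu_{\varphi+t\psi}$ on $\cB_{[1,n]}$. So Lemma~\ref{lem:sigma}(a) bounds that variance by $C'n$ for $|t|\le1$.

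Together with \eqref{eq:mean}, this gives $\log\E e^{t\psi_n}\le|t|\|\psi\|+C'nt^2$ for $|t|\le1$. In particular $\sup_n\E e^{2|\psi_n|/\sqrt n}<\infty$. Taylor's formula now yields, uniformly in $n$ and $|\lambda|\le1$,
\begin{equation}\label{eq:cumulant}
L_n(\lambda)=\lambda\frac{\E\psi_n}{\sqrt n}+\frac{\lambda^2}2\,\frac{\Var(\psi_n)}n+O(|\lambda|^3).
\end{equation}

Next we sharpen \eqref{eq:mgf} for small $t$. Fix $g$ with $\kappa_\varphi(g)<1$. Split a word of length $k(n+g)$ into $k$ blocks of length $n$, each followed by $g$ letters. Then $\psi_{k(n+g)}$ differs from the sum of $\psi$ over the $k$ blocks by at most $k(g+2)\|\psi\|$. Apply \eqref{eq:mix} repeatedly to these blocks, take logarithms, divide by $k$ and let $k\to\infty$. We obtain
\[
\big|(n+g)\cE(t)-\log\E e^{t\psi_n}\big|\le(g+2)\|\psi\||t|-\log(1-\kappa_\varphi(g)).
\]
Put $t=\lambda/\sqrt n$, let $n\to\infty$, and then let $g\to\infty$. It follows that
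\begin{equation}\label{eq:compare}
n\cE(\lambda/\sqrt n)-L_n(\lambda)\to0\qquad\text{for every }\lambda .
\end{equation}

By \eqref{eq:cumulant} and \eqref{eq:compare}, for $0<|\lambda|\le1$,
\[
\limsup_{n\to\infty}\Big|\frac{\cE(\lambda/\sqrt n)}{(\lambda/\sqrt n)^2}-\frac{\sigma^2}2\Big|\le C''|\lambda| .
\]
The function $\cE$ is convex and vanishes at $0$. It is nonnegative by the variational principle, since $\alpha=0$. So it is monotone on each half-line. As consecutive terms of the sequence $\lambda/\sqrt n$ have ratio tending to one, we deduce that
\[
\limsup_{t\to0}|\cE(t)/t^2-\sigma^2/2|\le C''|\lambda| .
\]
Letting $\lambda\to0$ proves the first claim. The second then follows from \eqref{eq:compare}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:A}}

Lemma~\ref{lem:sigma} gives the existence of the variance, and shows that it can vanish only if $\Psi$ is cohomologous to a constant. Conversely, in that case $\cE$ is affine, and the variance vanishes by Lemma~\ref{lem:taylor}. This proves (i).

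Apply Lemma~\ref{lem:taylor} at each base point $\varphi+t\psi$. The function $\cE$ has derivative $\alpha_{\varphi+t\psi}(\psi)$ and symmetric second derivative $\sigma^2_{\varphi+t\psi}(\psi)$. The latter is continuous in $t$ by Lemma~\ref{lem:sigma}(b). By Schwarz's theorem, a continuous function whose symmetric second derivative vanishes everywhere is affine. Applying this to the difference between $\cE$ and a double primitive of $\sigma^2_{\varphi+t\psi}(\psi)$, we see that $\cE$ is $C^2$ with the stated second derivative.

Being a limit of quadratic forms, $\sigma_\varphi^2$ comes from a symmetric bilinear form $B_\varphi$. By Lemma~\ref{lem:sigma}, $B_\varphi$ is bounded and depends continuously on $\varphi$ in norm. On any affine plane in $\cQ$, the distributional second derivatives of $P$ are the continuous functions given by $B$, so $P$ is $C^2$ on that plane. Hence
\[
\alpha_{\varphi+\psi}(\xi)-\alpha_\varphi(\xi)=\int_0^1B_{\varphi+t\psi}(\psi,\xi)\,dt\qquad\text{for all }\varphi,\psi,\xi\in\cQ .
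\]
So the Gateaux derivative $\varphi\mapsto\alpha_\varphi\in\cQ^*$ of $P$ is continuously Fr\'echet differentiable, with derivative $B_\varphi$. This proves (ii).

In case (iii) we have $\cE''>0$, so $\cE'$ is a $C^1$ diffeomorphism onto the open interval with endpoints $\lim_{t\to\pm\infty}\cE(t)/t$. By the variational principle this interval is $J$. From $I(\cE'(t))=t\cE'(t)-\cE(t)$ we get $I'=(\cE')^{-1}$, and (iii) follows.

As for Corollary~\ref{cor:A}, the central limit theorem follows from the convergence of moment generating functions in Lemma~\ref{lem:taylor}. By the same lemma and \eqref{eq:mgf},
\[
\frac n{a_n^2}\log\E e^{\lambda a_n(\psi_n-n\alpha)/n}\longrightarrow\frac{\sigma^2\lambda^2}2\qquad\text{for all }\lambda\in\R .
\]
The G\"artner--Ellis theorem gives the second assertion. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

We identify $g\in\cS$ with the element $w\mapsto S_{|w|}g(x_w)$ of $\cQ$, whose norm is at most $2\|g\|_\cS$. If $|h|\le1$ and $h$ depends only on the first $n$ coordinates, then $\|h/n\|_\cS\le2$. The next lemma shows that such a perturbation can make the pressure oscillate at the scale $n^{-1/2}$.

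\begin{lemma}\label{lem:osc}
Let $\varphi,\psi\in\cQ$, with $\psi$ not cohomologous to a constant, and let $k\ge1$. There is $\lambda>0$ with the following property. For every $n$ there is a function $h_n$ of the first $n$ coordinates, with $|h_n|\le1$, such that for $\delta=\lambda/\sqrt n$, $|t|\le k$ and $|b|\le1$,
\[
\Big|P\Big(\varphi+t\psi+\frac bnh_n\Big)-P(\varphi+t\psi)-\frac bn\cos\frac{\pi t}\delta\Big|\le\frac{|b|}{2n}.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:A} there is a Lipschitz function $\chi:\R\to\R$ with $\chi(\cE'(t))=t$ for $|t|\le k$. Define
\[
h_n=\cos\Big(\frac\pi\delta\,\chi\Big(\frac{\psi_n}n\Big)\Big).
\]
Let $\mu_{t,b}$ be the equilibrium state of $\varphi+t\psi+bh_n/n$. The norms of these elements of $\cQ$ are bounded independently of $n$ and $\lambda$. The perturbation $bh_n/n$ contributes at most $1$ on words of length $n$, and changes the pressure by at most $1/n$. So \eqref{eq:gibbs} gives $\mu_{t,b}[w]\le e^2C^2\mu_{t,0}[w]$ for $|w|=n$.

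Using \eqref{eq:mean} and Lemma~\ref{lem:sigma}(a), we get
\[
\int\Big|h_n-\cos\frac{\pi t}\delta\Big|\,d\mu_{t,b}\le\frac{C'}\delta\int\Big|\frac{\psi_n}n-\cE'(t)\Big|\,d\mu_{t,0}\le\frac{C''}{\delta\sqrt n}=\frac{C''}\lambda ,
\]
where $C''$ does not depend on $n,t,b$ or $\lambda$. Take $\lambda=2C''$. The derivative of the perturbed pressure with respect to $b$ is $\frac1n\int h_n\,d\mu_{t,b}$, and the lemma follows by integration.
\end{proof}

We treat both parts of the theorem together. Let $p_g(t)$ be $P(g+t\psi)$ in case (i), and $P(\varphi+tg)$ in case (ii), so that $p_g''=\cE''$. Let $T_k=[-k,k]$ in case (i), and $T_k=\{t:1/k\le|t|\le k\}$ in case (ii). Define $F_k$ as the set of $g\in\cS$ for which some $t\in T_k$ satisfies
\begin{equation}\label{eq:modulus}
|p_g''(t+h)-p_g''(t)|\le k\,\omega(|h|)\qquad\text{for all }0<|h|\le1/k .
\end{equation}
By Theorem~\ref{thm:A}, $p_g''(t)$ is jointly continuous in $(g,t)$, so $F_k$ is closed. We show that it has empty interior.

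Fix $g\in\cS$ and $0<\vep<1/(k+1)$. In case (ii) we may assume that $g$ is not cohomologous to a constant, since the excluded potentials form a proper subspace. Apply Lemma~\ref{lem:osc} to the two sequences defining $p_g$, with $k+1$ in place of $k$. Put $g'=g+\vep h_n/n$, so that $\|g'-g\|_\cS\le2\vep$. We claim that $g'\notin F_k$ for large $n$.

Otherwise, let $t\in T_k$ satisfy \eqref{eq:modulus} for $g'$. Choose $t_0\in\delta\Z$ with $|t_0-t|\le\delta$, and consider the third difference
\[
\Delta p=p(t_0+3\delta)-3p(t_0+2\delta)+3p(t_0+\delta)-p(t_0).
\]
For a $C^2$ function $p$, the number $|\Delta p|$ is at most $\delta^2$ times the oscillation of $p''$ on $[t_0,t_0+3\delta]$. Hence $|\Delta p_{g'}|\le2k\omega(4\delta)\delta^2$. Also $\Delta p_g=o(\delta^2)$, because $p_g''$ is uniformly continuous on $[-k-1,k+1]$.

On the other hand, use Lemma~\ref{lem:osc} at the four points $t_0+i\delta$, with $b=\vep$ in case (i) and $b=\vep(t_0+i\delta)$ in case (ii). For large $n$, the four values of $p_{g'}-p_g$ alternate in sign and have modulus at least $\vep/(4kn)$. Therefore
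\[
|\Delta p_{g'}-\Delta p_g|\ge\frac{2\vep}{kn}=\frac{2\vep}{k\lambda^2}\,\delta^2 .
\]
This is a contradiction for large $n$, and the claim is proved.

The complement of $\bigcup_kF_k$ is thus residual, and on it $\cE''$ is $\omega$-rough at all the required points. Finally, $\cE''=1/(I''\circ\cE')$ and $\cE'$ is locally Lipschitz. So if $I''$ is not $\omega$-rough at $\cE'(t)$, then $\cE''$ is not rough at $t$ for the modulus $h\mapsto\omega(\sqrt h)$. Applying what we have proved to that modulus gives the assertions on $I''$. \qed

\section{Multifractal analysis of irregular sets}\label{sec:frac}

We prove Corollary~\ref{cor:B}. Write $P=\Ptop(f,\Phi)$, let $s=\cE'(t)\in J$, and put $\mu_t=\mu_{\Phi+t\Psi}$.

For the lower bound, note that $\mu_t$ is ergodic and $\cF_*(\Psi,\mu_t)=s$, so $\mu_t(X(s))=1$. If an invariant probability $\eta$ gives full measure to an invariant Borel set $Z$, then $P_Z(f,\Phi)\ge h_\eta(f)+\cF_*(\Phi,\eta)$. This is proved in \cite{PP} for continuous potentials. It extends to $\Phi$ because $\|\varphi_n-S_ng\|_\infty=o(n)$ for some continuous $g$ \cite{Cu}. Hence
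\[
P_{X(s)}(f,\Phi)\ge\Ptop(f,\Phi+t\Psi)-ts=P-I(s).
\]

For the upper bound we use a covering argument, as in \cite{BV}. Let $t>0$, and let $Y_s$ be the set of points with $\psi_n\ge ns$ for infinitely many $n$. Let $E_n$ be a maximal $(n,\vep)$-separated subset of $\{\psi_n\ge ns\}$. For every $N$, the balls $B(x,n,\vep)$ with $n\ge N$ and $x\in E_n$ cover $Y_s$. Moreover
\[
\sum_{x\in E_n}e^{\varphi_n(x)}\le e^{-nts}\sum_{x\in E_n}e^{\varphi_n(x)+t\psi_n(x)}\le e^{n(P-I(s))+o(n)} .
\]
Thus $P_{Y_s}(f,\Phi)\le P-I(s)$. For $t<0$ the same holds with $\psi_n\le ns$ in the definition of $Y_s$.

If $s\ne\alpha$, then $X(s)\subset Y_{s'}$ for every $s'$ strictly between $\alpha$ and $s$. For $s=\alpha$ the upper bound is trivial. For $0<c'<c$ we also have
\[
X(\alpha-c)\cup X(\alpha+c)\subset\underline X_c\subset\overline X_c\subset Y_{\alpha-c'}\cup Y_{\alpha+c'} .
\]
Both formulas follow from the continuity of $I$. The regularity and the expansion follow from Theorem~\ref{thm:A}, since $I(\alpha)=I'(\alpha)=0$ and $I''(\alpha)=\sigma^{-2}$. \qed

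\section{Examples and applications}\label{sec:examples}

\subsection{Non-conformal repellers}

For planar repellers satisfying the cone condition of Barreira and Gelfert \cite{BG}, the logarithms of the singular values of $Df^n$ form almost additive sequences. Suppose that the repeller is mixing, and that one of these sequences has bounded distortion and is not cohomologous to a constant. Then the entropy spectrum of the corresponding Lyapunov exponent is $C^2$ with negative second derivative. The finite time exponent also satisfies a nondegenerate central limit theorem under every $\mu_\Phi$ with $\Phi\in\Ab$.

\subsection{Entropy and quasi-Bernoulli measures}

Let $\mu$ be a fully supported measure on a full shift with $\mu[uv]\asymp\mu[u]\mu[v]$. Then $\psi(w)=\log\mu[w]$ belongs to $\cQ$. The $L^q$-spectrum
\[
q\mapsto\lim_n\frac1n\log\sum_{|w|=n}\mu[w]^q=P(q\psi)
\]
is known to be differentiable \cite{He}. By Theorem~\ref{thm:A} it is $C^2$, and it is either affine or has positive second derivative everywhere. By Theorem~\ref{thm:B}(ii), applied to the Gibbs measure of a generic $g\in\cS$, it need not be $C^{2+\beta}$ on any interval. If $\mu$ is invariant and its spectrum is not affine, Corollary~\ref{cor:A} shows that the fluctuations in the Shannon--McMillan--Breiman theorem are Gaussian of order $\sqrt n$.

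\subsection{Pressure curves of quasimorphisms}

Let $\varphi,\psi\in\cQ$, with $\psi$ growing linearly. The pressure curve of \cite{CCCR} is the function $t\mapsto s(t)$ defined by $P(t\varphi-s(t)\psi)=0$. The derivative of $P(t\varphi-s\psi)$ with respect to $s$ is negative. By Theorem~\ref{thm:A} and the implicit function theorem, these curves are $C^2$.

\end{document}
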